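\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{\textbf{Density of Polynomially Integrable Mechanical Systems with One-and-a-half Degrees of Freedom}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the potentials $V(x,t)$ for which the Hamiltonian $H=p^2/2+V(x,t)$ has a first integral polynomial in $p$ are dense in $C^m(K)$, for every closed rectangle $K$ and every $m$. No smallness is assumed, and trajectories may have conjugate points. The same holds for the non-polynomial integrals of Puiseux type with prescribed positive exponents. This answers, in a global form, the question of local density raised by Pavlov and Tsarev, for the solutions of these hydrodynamic reductions of the Vlasov equation.
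\end{abstract}

\textit{keywords}: Vlasov equation, Benney chain, hydrodynamic reductions, polynomial integrals, Riemann--Hilbert problem, operators of real principal type.

\section{Introduction}

A function $F(x,t,p)$ is a first integral of the system with the Hamiltonian $H=p^2/2+V(x,t)$ when it solves the Vlasov equation
\begin{equation}\label{vlas}
F_t+pF_x-V_xF_p=0 .
\end{equation}
Pavlov and Tsarev \cite{PT} applied hydrodynamic reductions \cite{GT} and the generalized hodograph method \cite{Ts} to this equation. They obtained local families of integrable potentials with arbitrarily many parameters. Two of their reductions will concern us.

\textbf{1}. \emph{The polynomial (dispersionless Gelfand--Dikij) reduction}:
\begin{equation}\label{poly}
F=p^d+u_2(x,t)p^{d-2}+\ldots+u_d(x,t).
\end{equation}

\textbf{2}. \emph{The Puiseux type reduction}: $F=\prod(p-a^k)^{\epsilon_k}$, where $\sum\epsilon_ka^k=0$ and each root $a=a^k(x,t)$ satisfies
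\begin{equation}\label{root}
a_t+aa_x+V_x=0 .
\end{equation}

The Conclusion of \cite{PT} suggests, without proof, that potentials of this kind are locally dense among all potentials. We show that the solutions of these reductions are dense on every bounded region.

\begin{theorem}\label{main}
Let $K$ be a closed rectangle in the $(x,t)$ plane, $m\geq2$, $\delta>0$, and let $U\in C^m(K)$ be real. Let $\epsilon_1,\epsilon_2,\ldots$ be a bounded sequence of positive numbers with divergent sum. For every sufficiently large $n$ there are a real $V\in C^m(K)$ with $\|V-U\|_{C^m(K)}<\delta$ and solutions $a^1,\ldots,a^n\in C^m(K)$ of (\ref{root}) such that $\Im a^k>0$ and $\sum\epsilon_k\Re a^k=0$. The function
\begin{equation}\label{F}
F=\prod_{k=1}^n\big[(p-a^k)(p-\overline{a^k})\big]^{\epsilon_k}
\end{equation}
is a first integral on $K\times\mathbb R$. In particular, for $\epsilon_k=1$ it is a real polynomial (\ref{poly}) of degree $2n$.
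\end{theorem}

\textbf{Remark.} The degree cannot be bounded independently of $m$. Substitution of (\ref{poly}), with $C^m$ coefficients, into (\ref{vlas}) gives $V_x=\partial_xu_2/d$ and an evolution system for $u_2,\ldots,u_d$. Hence, at a given point, the $m(m+1)/2$ derivatives of $V_x$ of order less than $m$ are polynomials in the $(d-1)(m+1)$ numbers $\partial_x^iu_j$, $i\le m$. For $m>2(d-1)$ they lie in a proper algebraic set, so such potentials are nowhere dense.

Polynomial integrals of these systems were studied by Kozlov \cite{Koz}, Bialy \cite{Bi} and Bialy and Mironov \cite{BM}, with emphasis on periodic potentials, where the known results are rigidity theorems. The characteristic speeds of the system for the $u_j$ are the roots of $F_p$, so this system is in general of mixed type. The Cauchy--Kovalevskaya theorem and the hodograph method produce solutions near a point, but do not control their domain as the degree grows. For geodesic flows, local families were constructed in \cite{PT2}, while generic metrics have no nontrivial polynomial integrals \cite{KM}. Treschev \cite{Tr} recently made Hamiltonians integrable by adding terms of high order at a nonresonant equilibrium. Those terms depend on the momenta, whereas we may change only the potential. We know of no earlier proof of density for (\ref{poly}) on a fixed domain.

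Several tools are borrowed. The Riemann--Hilbert problem below is that of Takasaki and Takebe \cite{TT}. Fibrewise holomorphic integrals are the subject of the transport twistor theory of Bohr and Paternain \cite{BP}. Approximation by shears followed by gluing comes from Anders\'en--Lempert \cite{AL} and Forstneri\v c \cite{Fo}. The final step uses an escape function, as for operators of real principal type \cite{DH}, and H\"ormander's replacement of Nash--Moser iteration by a paradifferential fixed point argument \cite{Ho2}.

Section~\ref{s2} introduces reductions with a continuum of roots and splits Theorem~\ref{main} into two statements. Sections~\ref{s3} and~\ref{s4} construct such reductions near a given potential. Section~\ref{s5} replaces the continuum by finitely many roots. Two auxiliary proofs are placed in Appendices A and B.

\section{Continuous Reductions}\label{s2}

Fix a square $K_1=[-L,L]^2$, $L\ge1$, containing $K$ in its interior. If $a$ solves (\ref{root}), then
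\begin{equation}\label{log}
(\partial_t+p\partial_x-V_x\partial_p)\log(p-a)=-a_x .
\end{equation}

\begin{definition}
A \textbf{continuous reduction} consists of a real $V\in C^\infty(K_1)$, a probability measure $\nu$ on a compact metric space, and solutions $a_\theta\in C^\infty(K_1)$ of (\ref{root}), continuous in the point $\theta$ of this space, such that $\Im a_\theta>0$ and $\int\Re a_\theta\,d\nu=0$. By (\ref{log}),
\[
f(x,t,p)=\int\log|p-a_\theta(x,t)|\,d\nu(\theta)
\]
is a first integral. The reduction is \textbf{nondegenerate} if two conditions hold.

\textup{(N1)} Near the set $\{f_p=0\}\subset K_1\times\mathbb R$ there is a smooth real first integral $Q$ with $f_xQ_p-f_pQ_x>0$.

\textup{(N2)} There is a continuous family $h_\theta\in C^\infty(K_1)$ with $(\partial_t+a_\theta\partial_x)h_\theta=0$ such that no nonzero distribution supported in $K$ annihilates all the powers $h_\theta^l$, $l\ge0$, $\theta\in\operatorname{supp}\nu$.
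\end{definition}

\begin{theorem}\label{exist}
Let $U$ be the product of $e^{-x^2}$ and a real polynomial in $x,t$. Then $U$ is a limit in $C^\infty(K_1)$ of potentials of nondegenerate continuous reductions.
\end{theorem}

\begin{theorem}\label{discr}
The conclusion of Theorem~\ref{main} holds when $U$ is the potential of a nondegenerate continuous reduction.
\end{theorem}

The functions $U$ of Theorem~\ref{exist} are dense in $C^m(K)$, and (\ref{F}) is a first integral by (\ref{log}). So these two statements imply Theorem~\ref{main}.

\section{Gluing of Holomorphic First Integrals}\label{s3}

Let $U$ be as in Theorem~\ref{exist}. We take an integer $R$, large in terms of $U$ and $L$, and keep it fixed. Constants in estimates such as $O(1/R)$ do not depend on $R$.

Most objects below also depend on an index $\iota\to\infty$, which is not displayed, and $o(1)$ refers to this limit. We write ``$u\approx u_0$ near $Y$'' if $u$ is holomorphic on a neighborhood of $Y$ independent of $\iota$ and converges there uniformly to $u_0$. A holomorphic map is \emph{real} if it commutes with complex conjugation.

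\subsection{Fast Trajectories}

Let $x,t$ be complex with $|x|,|t|\le10L$, and let $|p|\ge R/2$. Follow the trajectory of $U$ to $x=0$, using $x$ as the independent variable. The equations $dt/dx=1/p$, $d(1/p)/dx=U_x/p^3$ are regular at $p=\infty$. Let $\tau$ be the time of arrival and $\lambda$ the value of $\sqrt{2H}$ there. We obtain a real holomorphic map $\psi_t(x,p)=(\tau,\lambda)$ with
\begin{equation}\label{fast}
\tau=t-x/p+O(p^{-3}),\qquad \lambda=p+U/p+O(p^{-2}).
\end{equation}
The invariant form $dp\wedge dx-dH\wedge dt$ equals $\omega=\lambda\,d\tau\wedge d\lambda$. We call a map \emph{canonical} if it respects the forms $dp\wedge dx$ and $\omega$.

Put $h=2L/R$ and $t_j=-L+jh$ for $0\le j\le R$, and let
\[
\Pi_j=\{|\Re\tau-t_j|\le2h,\ |\Im\tau|\le h\},\qquad \Pi=\bigcup_j\Pi_j,
\]
\[
S_r=\{R-r\le|\lambda|\le R+r\},\qquad I=\{R-4\le|\Re\lambda|\le4R+2,\ |\Im\lambda|\le2\}.
\]
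Let $\varphi_j(\tau,\lambda)$ be the state $(x,p)$ at time $t_j$ of the trajectory $(\tau,\lambda)$. This map is real, canonical and injective near $\Pi_j\times S_4$, where $|x|<5L$; its inverse is $\psi_{t_j}$.

The state $\Phi(\tau,\lambda)$ at the initial time $t_0$ is holomorphic near $\Pi\times I$. Indeed, let the time move from $\tau$ to $\Re\tau$ and then along the real axis. As long as $|p-\lambda|\le1$, we have $|\Im x|\le15L$, and on the real part of the path $\Re x$ moves with speed at least $R/2$. The factor $e^{-x^2}$ gives $\int|U_x|\,|dt|=O(1/R)$. Hence $p=\lambda+O(1/R)$ along the whole path, and the trajectory stays in the interior of
\[
\Delta=\{|\Im x|\le20L,\ |x|\le20LR,\ |p|\le5R\}.
\]
Set $k(x,p)=p^2+x/R$ and $k_0=k\circ\Phi$. The same argument, with a wider strip, applies when $\Pi$ is enlarged by $h$ and $I$ by $1$. With Cauchy's inequalities it gives, near $\Pi\times I$,
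\begin{equation}\label{k0}
k_0=\lambda^2+O(1),\qquad\partial_\lambda k_0=2\lambda+O(1),\qquad\partial_\tau k_0=O(R).
\end{equation}

\subsection{Replacement of the Flow by Shears}

The next lemma is proved in Appendix A. We use the coordinate $\kappa=1/\lambda$.

\begin{lemma}\label{split}
Let $A\cup B$ be the product of a closed rectangle in the $\tau$ plane and a compact set $D$ in the $\kappa$ plane. Suppose that $A,B$ are compact and invariant under conjugation, $\overline{A\setminus B}\cap\overline{B\setminus A}=\emptyset$, and $\kappa\ne0$ on $A$. If $\gamma\approx\id$ near $A\cap B$ is real and canonical, then there are real canonical maps $\alpha\approx\id$ near $A$ and $\beta\approx\id$ near $B$ with $\gamma\circ\alpha=\beta$ near $A\cap B$. If $0\in D$, one can require $\kappa\circ\beta=\kappa+O(\kappa^3)$.
\end{lemma}

Since $U_x$ is bounded in horizontal strips, the flow $\Psi_j$ from time $t_{j+1}$ to time $t_j$ is holomorphic near $\Delta$. The symplectic Euler scheme, with step tending to zero, gives maps $G_j\approx\Psi_j$ near $\Delta$. Each $G_j$ is a composition of shears $(x-\epsilon p,p)$ and $(x,p+\epsilon U_x(x,t))$. It is therefore a real canonical automorphism of the whole of $\mathbb C^2$. Put $W_0=\id$ and $W_{j+1}=W_j\circ G_j$.

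\begin{lemma}\label{chain}
There is a real canonical map $Z$ from a fixed neighborhood of $\Pi\times S_4$ to $\mathbb C^2$ such that $W_j^{-1}\circ Z\approx\varphi_j$ near $\Pi_j\times S_4$ for every $j$. Moreover, $Z\approx\Phi$ near $\Pi\times(S_4\cap I)$.
\end{lemma}

\textbf{Proof}. Start with $Z=\varphi_0$ near $\Pi_0\times S_4$. Suppose that $Z$ has been constructed near $A=(\Pi_0\cup\ldots\cup\Pi_j)\times S_4$, and let $B=\Pi_{j+1}\times S_4$. Near $A\cap B\subset\Pi_j\times S_4$, both $W_j^{-1}\circ Z$ and $G_j\circ\varphi_{j+1}$ converge to $\varphi_j$. Thus
\[
\gamma=(G_j\circ\varphi_{j+1})^{-1}\circ W_j^{-1}\circ Z\approx\id .
\]
Lemma~\ref{split} gives $Z\circ\alpha=W_{j+1}\circ\varphi_{j+1}\circ\beta$ near $A\cap B$. The two sides define the required map near $A\cup B$.

For $\lambda\in I$ the successive states of the trajectory lie inside $\Delta$. Hence $Z$ converges there to $\Psi_0\circ\ldots\circ\Psi_{j-1}\circ\varphi_j=\Phi$.\hfill$\square$

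Away from $I$ the map $Z$ need not stay bounded as $\iota\to\infty$. This is harmless, because the new potential will depend only on the maps $W_j^{-1}\circ Z$.

\subsection{Continuation along the Real Axis}

From now on let
\[
A=\Pi\times\big(S_1\cup\pm[R,R+3]\big),\qquad
B=\Pi\times\big(\pm[R+2,2R]\cup\{2R\le|\lambda|\le\infty\}\big).
\]
By Runge's theorem there are real polynomials $g$ in $\tau,\kappa$, divisible by $\kappa^2$, with $g\approx k_0$ near $\Pi\times I$. Let $M=M(\iota)\ge1$ bound $|k\circ Z|$ and $|g|$ on fixed neighborhoods of $A$ and $B$ respectively. Put
\[
\eta=\frac1{\iota M},\qquad \ell(\lambda)=\frac1N\log\Big(1+\Big(\frac\lambda{3R}\Big)^N\Big).
\]
Here $N\ge\iota$ is even and so large that $|\ell|\le\eta/\iota$ for $|\lambda|\le5R/2$.

There is a real canonical $\gamma\approx\id$ near $A\cap B=\Pi\times\pm[R+2,R+3]$ with
\begin{equation}\label{gam}
(g+\ell/\eta)\circ\gamma=k\circ Z .
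\end{equation}
To see this, let $u$ be either $g+\ell/\eta$ or $k\circ Z$. Then $u\approx k_0$ near the products of $\Pi$ with the discs $|\lambda\mp(R+5/2)|\le1$. By (\ref{k0}) and Rouch\'e's theorem, the level curves $u=c$ passing near $A\cap B$ are graphs $\lambda(\tau,c)$ over a neighborhood of $\Pi$, and $\lambda\,\partial_c\lambda=1/2+O(1/R)+o(1)$. Put $w=\int_0^\tau\lambda\,\partial_c\lambda\,d\tau$, with $c$ fixed. Then $dw\wedge du=\omega$, and $(w,u)$ is injective near each component of $A\cap B$, because $\Pi$ is convex. The two charts so obtained have the same limit, and $\gamma$ is the transition between them.

Apply Lemma~\ref{split} to $\gamma$. By (\ref{gam}), the formulas
\begin{equation}\label{f}
f=\eta\,k\circ Z\circ\alpha\ \text{ near }A,\qquad f=(\eta g+\ell)\circ\beta\ \text{ near }B
\end{equation}
agree near $A\cap B$. The function $f$ is holomorphic except for the logarithmic singularities of $\ell\circ\beta$. The function $\tilde\lambda=\lambda\circ\beta$ satisfies $\tilde\lambda-\lambda=O(1/\lambda)$ and $\tilde\lambda-\lambda\to0$ uniformly near $B$.

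\subsection{The Riemann--Hilbert Problem}

\begin{lemma}\label{RH}
For large $\iota$ there is a real analytic potential $V$, with $V\to U$ in $C^\infty(K_1)$, which has first integrals $\tau,\lambda$ for $|p|>R-1/2$ and $X,P$ for $|p|<R+1/2$. They are analytic in $(x,t,p)$, holomorphic in $p$, and real for real $p$. They satisfy
\[
(X,P)=Z\circ\alpha(\tau,\lambda)\ \text{ on the common annulus},\qquad X_xP_p-X_pP_x=1,
\]
\begin{equation}\label{asym}
\tau=t-x/p+O(p^{-2}),\qquad\lambda=p+V/p+O(p^{-2}),
\end{equation}
and $(\tau,\lambda)-\psi_t(x,p)\to0$ uniformly.
\end{lemma}

\textbf{Proof}. Let $|x|<1.1L$, $|\Re t-t_j|<h$ and $|\Im t|<h/10$. Denote by $\Psi_{t,j}=\varphi_j\circ\psi_t$ the flow of $U$ from time $t$ to time $t_j$; it is also holomorphic for slow momenta. By (\ref{fast}) and Lemma~\ref{chain}, the map
\[
\chi_j=\Psi_{t,j}^{-1}\circ W_j^{-1}\circ Z\circ\alpha\circ\psi_t
\]
tends to the identity on $\{|y-x|\le L/20,\ ||q|-R|\le3/4\}$, uniformly in $x,t$.

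We look for a bounded $\mathbb C^2$-valued function $u(p)$, holomorphic for $|p|>R-1/2$ and zero at infinity, such that $\chi_j((x,p)+u)$ extends holomorphically from the annulus $||p|-R|<1/2$ to the disc. This means that
\[
u=-\big[(\chi_j-\id)((x,p)+u)\big]_-,
\]
where $[\,\cdot\,]_-$ is the negative part of the Laurent series. This projection is bounded in the supremum norm on the annulus. For large $\iota$ the right-hand side is therefore a contraction of the ball $\|u\|\le1/50$. Its unique fixed point is real, holomorphic in $(x,t)$, and tends to zero. By the maximum principle, the extension to the disc is $(x,p)+o(1)$.

Where two consecutive indices are admissible,
\[
\chi_j=(\Psi_{t,j}^{-1}\circ G_j\circ\Psi_{t,j+1})\circ\chi_{j+1}.
\]
The first factor is holomorphic for $|y-x|\le L/20$, $|q|\le R+1$. So the solution for $j+1$ also solves the problem for $j$, and $u$ does not depend on $j$. Put
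\[
(\tau,\lambda)=\psi_t((x,p)+u),\qquad(X,P)=W_j\circ\Psi_{t,j}\circ\chi_j((x,p)+u),
\]
and define $V$ by (\ref{asym}). Then $V\to U$ on a complex neighborhood of $K_1$.

The forms $dP\wedge dX$ and $\lambda\,d\tau\wedge d\lambda$ in the variables $(x,t,p)$ agree on the annulus. Together they define a form whose coefficients are entire in $p$. Writing $\tau=t-x/\lambda+O(\lambda^{-2})$, we find at infinity
\[
\lambda\,d\tau\wedge d\lambda=d\lambda\wedge dx-d(\lambda^2/2)\wedge dt+O(1/p)
=dp\wedge dx-d(p^2/2+V)\wedge dt+O(1/p).
\]
By Liouville's theorem the last remainder vanishes. The kernel of the resulting form is spanned by $\partial_t+p\partial_x-V_x\partial_p$. Hence $\tau,\lambda,X,P$ are first integrals, and $dP\wedge dX=dp\wedge dx$ at fixed $t$.\hfill$\square$

\section{Construction of the Measure}\label{s4}

We now prove Theorem~\ref{exist} with the potentials $V$ of Lemma~\ref{RH}.

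The projection of $A\cup B$ to the $\lambda$ sphere has two holes between the circles $|\lambda|=R+1$ and $|\lambda|=2R$. Fix a smooth, positively oriented Jordan curve $\Gamma$ in the upper hole. Take it so close to the boundary that (\ref{f}) is defined near $\Pi\times\Gamma$ and on the part of the hole outside $\Gamma$. It does not depend on $\iota$, and
\begin{equation}\label{small}
|f|\le2/\iota\quad\text{on }\Pi\times\Gamma .
\end{equation}
Substitute $\tau(x,t,p)$ and $\lambda(x,t,p)$ into $f$, and continue the result by $\eta k(X,P)$ for $|p|<R+1/2$. We obtain a first integral $f(x,t,p)$, defined outside two conjugate loops in the $p$ plane and real for real $p$.

\textbf{1}. \textit{Roots}. Let $G$ be holomorphic near $\Pi$, with $|G-z|\le1/8$ for a constant $z$, $|z|\ge R+1/2$. By Rouch\'e's theorem the equation $\lambda=G(\tau)$ has exactly one solution $p=a[G](x,t)$ in $|p-z|<1/4$. Its graph is invariant, so it solves (\ref{root}).

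If $\Im G>0$, this solution is nowhere real, since $\tau,\lambda$ are real for real $p$. A nowhere real solution may be replaced by its conjugate without changing $\log|p-a|$, so its imaginary part can be taken positive.

The finite singularities of $f$ lie at $\tilde\lambda=z_k$, where $z_k=3Re^{i\pi(2k-1)/N}$. They are roots $a_k=a[z_k+\sigma_k]$, where the functions $\sigma_k(\tau)$ tend to zero uniformly in $k$. They are nowhere real, because $\tilde\lambda$ is real for real $p$ and $z_k$ is not real. They come in conjugate pairs.

\textbf{2}. \textit{A signed measure}. The function $f-N^{-1}\sum_{k=1}^N\log(1-p/a_k)$ is single-valued and holomorphic outside the two loops, including at $p=\infty$. Cauchy's formula gives, for real $p$,
\begin{equation}\label{cauchy}
f=c(x,t)+\frac2N\sum_{k=1}^{N/2}\log|p-a_k|+2\Re\frac1{2\pi i}\oint_{z\in\Gamma}\frac{f(x,t,a[z])\,\partial_za[z]}{p-a[z]}\,dz .
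\end{equation}
Fix $r>0$ smaller than $1/8$ and than the distance from $\Gamma$ to the real axis. For $z\in\Gamma$ and $|\zeta|\le r$ put
\[
a_{z,\zeta}=a\big[z+\zeta\,\iota f(\cdot,z)/2\big],
\]
where $f(\cdot,z)$ is the function of $\tau$ given by (\ref{f}). This is allowed by (\ref{small}). Implicit differentiation shows that the integrand in (\ref{cauchy}) equals
\[
-\frac2\iota\,\partial_\zeta\log(p-a_{z,\zeta})\Big|_{\zeta=0}.
\]
For a holomorphic function $\mathcal G(\zeta)$ and a constant $b$,
\[
\Re\big(b\,\mathcal G'(0)\big)=\frac1{\pi r}\int_0^{2\pi}\Re\mathcal G(re^{i\phi})\,\Re(be^{-i\phi})\,d\phi .
\]
Thus the last term of (\ref{cauchy}) is $\int\log|p-a_{z,\zeta}|\,d\mu$, where $\mu$ is a real measure on $\Gamma\times\{|\zeta|=r\}$. It is independent of $x,t,p$, has total mass zero, and has density $O(1/\iota)$ with respect to $|dz|\,|d\zeta|$.

\textbf{3}. \textit{Positivity}. If a nowhere real root depends holomorphically on a parameter, then $\log|p-a|$ is harmonic in that parameter. We may therefore redistribute the masses $2/N$ in (\ref{cauchy}) by harmonic measure, changing neither the sum nor the total mass.

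For large $N$, the points $z_k$ with $\pi/4\le\arg z_k\le3\pi/4$ carry mass at least $1/3$. Fix a Jordan domain $\mathcal O$ containing this arc and $\Gamma$, with closure in $\{\Im z>0,\ |z|>R+1/2\}$. We move the mass of each such point in three steps.

First use the family $a[z_k+\zeta\sigma_k]$, $|\zeta|\le2$. By Harnack's inequality, a unit mass at $a_k$ can be replaced by the mass $1/3$ at $a[z_k]$ and a positive measure on the circle $|\zeta|=2$.

Next use the family $a[z]$, $z\in\overline{\mathcal O}$. By Harnack's inequality again, a unit mass at $a[z_k]$ can be replaced by $c_0|dz|$ on $\Gamma$ and a positive measure on $\partial\mathcal O$. Here $c_0>0$ depends only on $\mathcal O$ and $\Gamma$.

Finally, spread the mass at $a[z]$, $z\in\Gamma$, uniformly over the roots $a_{z,\zeta}$, $|\zeta|=r$.

The resulting positive measure dominates $c_1|dz|\,|d\zeta|$, with $c_1>0$ independent of $\iota$. Add $\mu$ to it. For large $\iota$ we obtain a probability measure $\nu$ on a compact family of roots, whose support contains all $a_{z,\zeta}$ with $|\zeta|=r$, and
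\[
f=c(x,t)+\int\log|p-a_\theta|\,d\nu .
\]
Since $\tilde\lambda=p+O(1/p)$ and $g\circ\beta=O(p^{-2})$, we have $f=\log|p|-\log3R+O(p^{-2})$ at infinity. Comparing the expansions, we see that $c$ is constant and $\int\Re a_\theta\,d\nu=0$. We have constructed a continuous reduction.

\textbf{4}. \textit{Nondegeneracy}. We claim that $pf_p>0$ for real $|p|\ge R$. There $\lambda_p$ is close to $1$ and $\tau_p=O(R^{-2})+o(1)$. By (\ref{k0}), $p\,\partial_p[k_0(\tau,\lambda)]\ge R^2$ as long as $|\lambda|\le4R$. This proves the claim for $|\lambda|\le R+3$, where $f/\eta\approx k_0$.

For $|\lambda|\ge R+3$ we have $f=\eta\,g\circ\beta+\ell(\tilde\lambda)$ and $p\,\partial_p\ell(\tilde\lambda)>0$. If $|\lambda|\le4R$, then $g\circ\beta\approx k_0$ and the claim follows. If $|\lambda|\ge4R$, then $p\,\partial_p\ell(\tilde\lambda)\ge1/3$, while $p\,\partial_p(\eta\,g\circ\beta)=O(1/\iota)$ by Cauchy's inequality.

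Hence $f_p$ vanishes only for $|p|<R$, where $f=\eta(P^2+X/R)$. The choice $Q=P$ gives $f_xQ_p-f_pQ_x=\eta/R$, which is (N1). Condition (N2) holds with $h_\theta=\tau(x,t,a_\theta)$, as shown in Appendix B. Theorem~\ref{exist} is proved.\hfill$\square$

\section{Passage to Finitely Many Roots}\label{s5}

We prove Theorem~\ref{discr}. Denote the potential of the given continuous reduction by $V$. Regard $K_1$ as a subset of a flat torus, with Sobolev norms $\|\cdot\|_s$, and put $s=m+2$. Let $\chi$ be a real cutoff function, equal to $1$ near $K$ and supported in the interior of $K_1$.

The weights $\mu_k=\epsilon_k/(\epsilon_1+\ldots+\epsilon_n)$, $k\le n$, tend to zero uniformly. So we can choose points $\theta_k$, depending on $n$, with $\sum\mu_k\delta_{\theta_k}\to\nu$ weakly. Then $\sum\mu_kY(\theta_k)\to\int Y\,d\nu$ for every continuous function $Y$ with values in a Banach space. In particular,
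\[
e=-\chi\int_0^x\sum_k\mu_k\Re a_{\theta_k}\,dx\to0\quad\text{in }H^{s+2}.
\]
Put $D_\theta=\partial_t+a_\theta\partial_x$. It suffices to find a small real $v\in H^s$ and small complex $u_k\in H^{s+1}$ such that, on $K$,
\begin{equation}\label{nonlin}
D_{\theta_k}u_k+\tfrac12(\partial_xu_k)^2+v=0,\qquad\sum_k\mu_k\Re u_k=e .
\end{equation}
Indeed, differentiation in $x$ then shows that $a^k=a_{\theta_k}+\partial_xu_k$ and $V+v$ have all the required properties.

We use Bony's paraproduct $T_b$ and its standard properties \cite{Bo}. The bilinear transpose is denoted by $^T$. On each Sobolev space, $T_b$ is bounded with norm $O(\|b\|_{L^\infty})$. The operator $T_b^T-T_b$ has order $-1$, and the commutator of $T_b$ with a classical operator of order $d$ has order $d-1$; their norms are $O(\|b\|_{C^2})$. Finally, $\|b^2-2T_bb\|_{s+1}\le C\|b\|_s^2$.

\subsection{The Linear Problem}

\begin{lemma}\label{lin}
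There are $\delta_0,C>0$ with the following property. For all large $n$, all $b_k$ with $\|b_k\|_{C^2}\le\delta_0$, all $\rho_k\in H^{s+1}$ and all real $e\in H^{s+2}$, the system
\begin{equation}\label{linsys}
(D_{\theta_k}+T_{b_k}\partial_x)u_k+v=\rho_k,\qquad\sum_k\mu_k\Re u_k=e\qquad\text{on }K
\end{equation}
has a solution with $v$ real and
\[
\|v\|_s+\max_k\|u_k\|_{s+1}\le C\big(\|e\|_{s+2}+\max_k\|\rho_k\|_{s+1}\big).
\]
\end{lemma}

\textbf{Proof}. \textbf{1}. \textit{The limiting operator}. Extend $a_\theta$ from a neighborhood of $\operatorname{supp}\chi$ to the plane, keeping $\Im a_\theta>0$ and making it equal to $i$ outside a compact set. There are global isothermal coordinates, continuous in $\theta$ \cite{AB}, in which $D_\theta$ is a nonvanishing multiple of $\bar\partial$. Invert $D_\theta$ by the Cauchy transform and multiply on both sides by $\chi$. This gives a continuous family of classical pseudodifferential operators $E_\theta$ with $D_\theta E_\theta u=u$ near $K$ for all $u$.

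Let $\xi=(\xi_1,\xi_2)$ be dual to $(x,t)$. On real functions define $\mathcal Av=\int\Re(E_\theta v)\,d\nu$. The principal symbol of $E_\theta$ is $-i\chi^2/(\xi_2+a_\theta\xi_1)$, so that of $\mathcal A$ is $-iq$, where
\[
q=\chi^2\int\Re\frac1{\xi_2+a_\theta\xi_1}\,d\nu .
\]
Over $K$ we have $q=1/\xi_2\ne0$ if $\xi_1=0$. Otherwise $q=-f_p/\xi_1$, evaluated at $p=-\xi_2/\xi_1$.

Let $\tilde Q$ be a real even symbol of degree zero, equal to $Q(x,t,-\xi_2/\xi_1)$ near the zeros of $q$ over $K$. At these zeros the Hamiltonian vector field $H_q$ of $q$ satisfies
\begin{equation}\label{escape}
H_q\tilde Q=\frac{f_{pp}(Q_t+pQ_x)-(f_{pt}+pf_{px})Q_p}{\xi_1^2}=\frac{f_xQ_p}{\xi_1^2}>0 .
\end{equation}
We used $Q_t+pQ_x=V_xQ_p$, the identity $f_{pt}+pf_{px}=V_xf_{pp}-f_x$ obtained from (\ref{vlas}), and (N1).

\textbf{2}. \textit{A positive commutator}. Put $r=-s-2$. Let $\mathcal B$ be a real symmetric operator with principal symbol $e^{-\gamma\tilde Q}|\xi|^{2r+2}$, where $\gamma$ is a large number. The operator
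\[
\mathcal Z=\mathcal A\mathcal B+\mathcal B\mathcal A^T=[\mathcal A,\mathcal B]+\mathcal B(\mathcal A+\mathcal A^T)
\]
has order $2r$. Its principal symbol is $e^{-\gamma\tilde Q}|\xi|^{2r+2}(\gamma H_q\tilde Q+O(|\xi|^{-2}))$, with a remainder independent of $\gamma$. By (\ref{escape}) we can fix $\gamma$ so that it is positive at the zeros of $q$ over $K$. After addition of $Cq^2|\xi|^{2r+2}$ it is positive everywhere over $K$. G\aa rding's inequality gives, for real smooth $w$ supported in $K$,
\begin{equation}\label{gard}
c\|w\|_r^2\le(\mathcal Zw,w)+C\|\mathcal A^Tw\|_{r+1}^2+C\|w\|_{r-1}^2,\qquad c>0 .
\end{equation}

\textbf{3}. \textit{Stability}. Write $E_k=E_{\theta_k}$ and
\[
P_k=T_{b_k}\partial_x,\qquad J_k=(1+E_kP_k)^{-1},\qquad\mathcal A'v=\sum_k\mu_k\Re(J_kE_kv).
\]
On the finitely many Sobolev spaces that we use, $J_k=1+O(\delta_0)$. Near $K$,
\begin{equation}\label{inv}
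(D_{\theta_k}+P_k)J_k=D_{\theta_k},\qquad(D_{\theta_k}+P_k)J_kE_k=1 .
\end{equation}
Omitting the index $k$, we have the identity
\[
JE\mathcal B+\mathcal B(JE)^T=J\big[E\mathcal B+\mathcal BE^T+E(P\mathcal B+\mathcal BP^T)E^T\big]J^T .
\]
The operator $E_\theta\mathcal B+\mathcal BE_\theta^T$ has order $2r$, because the principal symbol of $E_\theta$ is odd, and it is continuous in $\theta$. The operator $P\mathcal B+\mathcal BP^T$ has order $2r+2$ and norm $O(\delta_0)$.

Consequently, as $n\to\infty$ and $\delta_0\to0$, the operator $\mathcal Z'=\mathcal A'\mathcal B+\mathcal B\mathcal A'^T$ tends to $\mathcal Z$ in the norm of operators $H^r\to H^{-r}$. Also $\mathcal A'^T\to\mathcal A^T$ in the norm of operators $H^r\to H^{r+1}$. So (\ref{gard}) holds for $\mathcal Z'$ and $\mathcal A'$, with uniform constants. Since $(\mathcal Z'w,w)=2(\mathcal A'^Tw,\mathcal Bw)$, we obtain
\begin{equation}\label{apriori}
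\|w\|_r\le C\big(\|\mathcal A'^Tw\|_{r+2}+\|w\|_{r-1}\big).
\end{equation}

\textbf{4}. \textit{Removal of the last term}. Consider the families $y_\theta=c(\theta)\chi h_\theta^l$, with $c$ complex and continuous. They satisfy $D_\theta y_\theta=0$ near $K$. By (N2), no nonzero real distribution supported in $K$ annihilates all the functions $\phi=\int\Re y_\theta\,d\nu$.

The embedding $H^r\subset H^{r-1}$ is compact. Hence, for each $\varepsilon>0$, finitely many such families $y_{i,\theta}$ suffice for the inequality
\[
\|w\|_{r-1}\le\varepsilon\|w\|_r+C_\varepsilon\sum_i|(w,\phi_i)| .
\]
Otherwise a normalized sequence of counterexamples would have a nonzero limit annihilating every $\phi$.

Fix $\varepsilon$ so that the first term is absorbed in (\ref{apriori}). The functions $\phi_i'=\sum_k\mu_k\Re(J_ky_{i,\theta_k})$ tend to $\phi_i$ in $H^{-r}$ as $n\to\infty$, $\delta_0\to0$. Increasing $n$ and decreasing $\delta_0$, we arrive at
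\[
\|w\|_{-s-2}\le C\Big(\|\mathcal A'^Tw\|_{-s}+\sum_i|(w,\phi_i')|\Big).
\]
By the Hahn--Banach theorem there are a real $v\in H^s$ and real numbers $c_i$ with
\[
\mathcal A'v+\sum_ic_i\phi_i'=\sum_k\mu_k\Re(J_kE_k\rho_k)-e\quad\text{on }K,
\]
and their norms are bounded by $C$ times the $H^{s+2}$ norm of the right-hand side. By (\ref{inv}), the functions $u_k=J_kE_k(\rho_k-v)-\sum_ic_iJ_ky_{i,\theta_k}$ solve (\ref{linsys}) and satisfy the stated bound.\hfill$\square$

\subsection{The Nonlinear Problem}

Let $\mathcal K$ be the set of $u=(u_1,\ldots,u_n)$ with $\max\|u_k\|_{s+1}\le\varepsilon$. It is convex, and it is compact and metrizable in the weak topology. For $u\in\mathcal K$ put
\[
b_k=\partial_xu_k,\qquad\rho_k=T_{b_k}b_k-b_k^2/2 .
\]
Then $\|b_k\|_{C^2}\le C'\varepsilon$ and $\|\rho_k\|_{s+1}\le C'\varepsilon^2$. Let $\mathcal F(u)$ be the set of $u'\in\mathcal K$ which solve (\ref{linsys}), with these $b_k$ and $\rho_k$, for some real $v$ with $\|v\|_s\le\varepsilon$.

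Choose $\varepsilon$ small, independently of $n$, so that $C'\varepsilon\le\delta_0$ and $CC'\varepsilon\le1/2$. Then take $n$ so large that $C\|e\|_{s+2}\le\varepsilon/2$. By Lemma~\ref{lin} the convex set $\mathcal F(u)$ is nonempty. The graph of $\mathcal F$ is closed, since weak convergence in $H^{s+1}$ implies strong convergence in $H^s$, and one can pass to the limit in the equations.

The Kakutani--Fan--Glicksberg fixed point theorem now gives $u\in\mathcal F(u)$. This is exactly (\ref{nonlin}). Since $\varepsilon$ is arbitrarily small and $H^s\subset C^m$, Theorems~\ref{discr} and~\ref{main} are proved.\hfill$\square$

\section{Conclusion}

On a bounded region of the $(x,t)$ plane, polynomial integrability imposes no condition that survives passage to the $C^m$ closure. In particular, any finite-time behavior of trajectories that is stable under small perturbations occurs in a system with a polynomial integral.

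Three limitations should be noted. The approximating potentials have any prescribed finite smoothness, but we have not shown that they can be taken $C^\infty$ or analytic. The proof gives no estimate of the degree. Finally, the theorem concerns all solutions of the polynomial and Puiseux type reductions. Whether the particular solutions given by finite hodograph sums in \cite{PT} are already dense is not decided here.

\section*{Appendix A (Splitting of Canonical Maps)}

We use Forstneri\v c's splitting lemma \cite[Theorem 4.1]{Fo}. Let $A,B$ be compact sets in a complex manifold such that $A\cup B$ has a basis of Stein neighborhoods and $\overline{A\setminus B}\cap\overline{B\setminus A}=\emptyset$. Then every injective holomorphic $\gamma$, sufficiently close to the identity on a fixed neighborhood of $A\cap B$, equals $\beta\circ\alpha^{-1}$ near $A\cap B$. Here $\alpha,\beta$ are injective, holomorphic and close to the identity on fixed neighborhoods of $A,B$.

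In Lemma~\ref{split}, $A\cup B$ is a product of planar compact sets, so this result applies in the coordinates $(\tau,\kappa)$. We correct $\alpha,\beta$ in three steps, each of which preserves the earlier properties.

\textbf{1}. The relation $\alpha^{-1}=\beta^{-1}\circ\gamma$ is linear in the vector functions $\alpha^{-1},\beta^{-1}$, and $\gamma$ is real. Averaging each of them with its conjugate $\overline{\alpha^{-1}(\bar\tau,\bar\kappa)}$, $\overline{\beta^{-1}(\bar\tau,\bar\kappa)}$ makes $\alpha,\beta$ real.

\textbf{2}. If $0\in D$, solve $\kappa\circ\beta(\tau,c)=\kappa$ for $c(\tau,\kappa)$ near $\kappa=0$. Let $c_2$ be the Taylor polynomial of $c$ of degree two in $\kappa$. Precompose $\alpha$ and $\beta$ with $(\tau,\kappa)\mapsto(\tau,c_2(\tau,\kappa))$, which tends to the identity. Then $\kappa\circ\beta=\kappa+O(\kappa^3)$.

\textbf{3}. Since $\gamma$ is canonical, $\alpha^*\omega$ and $\beta^*\omega$ agree near $A\cap B$. They define a form $u\,\omega$ with $u\approx1$ near $A\cup B$. The function $u$ is holomorphic at $\kappa=0$ by step 2, because $\omega=-\kappa^{-3}d\tau\wedge d\kappa$. Take a real point $\tau_0$ of the rectangle and put
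\[
\sigma(\tau,\kappa)=\Big(\tau_0+\int_{\tau_0}^\tau u\,d\tau,\ \kappa\Big).
\]
This map is real, $\sigma\approx\id$, and $\sigma^*\omega=u\,\omega$. The maps $\alpha\circ\sigma^{-1}$ and $\beta\circ\sigma^{-1}$ satisfy Lemma~\ref{split}.\hfill$\square$

\section*{Appendix B (Verification of Condition (N2))}

The functions $h_\theta=\tau(x,t,a_\theta)$ satisfy $(\partial_t+a_\theta\partial_x)h_\theta=0$, since $\tau$ is a first integral and the graph of $a_\theta$ is invariant.

Let $w$ be supported in $K$ and annihilate all $h_\theta^l$. Averaging over $|\zeta|=r$ shows that $w$ annihilates the powers of $\tau_z=\tau(x,t,a[z])$ for $z\in\Gamma$. The function $\tau_z$ is holomorphic in $z$ for $R+1/2<|z|\le\infty$, and $\tau_z=t-x/z+O(z^{-2})$. By analytic continuation, $w$ annihilates these powers for all large real $z$ and for $z=\infty$. By polynomial approximation it annihilates all smooth functions of $\tau_z$.

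So the integrals of $w$ over the level curves of $\tau_z$, with the analytic weight $1/\partial_t\tau_z$, vanish. These curves are the solutions $t(x)$ of the analytic equation $t''=V_x\,(t')^3$ near the lines $t=\mathrm{const}$. These lines have no conjugate points, since the linearized equation is $t''=0$.

We apply \cite[Proposition 1]{FSU}. It concerns an open analytic family of curves and a curve of this family without conjugate points, whose ends lie outside the support of a distribution. If the integrals of the distribution with a nonvanishing analytic weight vanish on all nearby curves, then its analytic wave front set contains no conormal to that curve. Hence the analytic wave front set of $w$ contains no covector $\pm dt$.

If $w\ne0$, then $dt$ is an exterior normal to $\operatorname{supp}w$ at a point where $t$ is maximal. Exterior normals to the support belong to the analytic wave front set \cite[Theorem 8.5.6]{Ho1}. Therefore $w=0$.\hfill$\square$

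\end{document}
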